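\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ball}{\mathbb{B}^d_{\mathbb{N}}}
\newcommand{\Smir}{\mathscr{N}^+_d(R)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dom}[1]{\mathrm{Dom}(#1)}
\newcommand{\ran}[1]{\mathrm{Ran}(#1)}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title[Affiliated operators and free Smirnov multipliers]{Affiliated operators and free Smirnov multipliers: a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the Hardy space of the disk, every closed, densely-defined operator commuting with the shift is multiplication by a Smirnov function. Jury and Martin stated the same result for the full Fock space over $\C^d$. We show by an explicit example that this statement is false for every $d\geq2$. We then give a short, self-contained proof that such an operator is a free Smirnov multiplier exactly when it never lowers the order of vanishing at the origin. If the operator inclusion expressing commutation is reversed, the conclusion holds with no further hypothesis.
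\end{abstract}

\maketitle

\section{Introduction}

A theorem of Su\'arez \cite{Suarez} says that a closed, densely-defined operator on $H^2(\mathbb D)$ which commutes with the shift is multiplication by a \emph{Smirnov function}: a quotient $b/a$ of bounded analytic functions with $a$ outer. Sarason \cite{Sarason} studied these operators in detail. Hadwin, Liu and Nordgren \cite{HLN} showed that closed, densely-defined operators commuting with the multipliers are multiplications on several other spaces, but not on the Bergman space.

The non-commutative counterpart of $H^2(\mathbb D)$ is the full Fock space $F^2_d$ of square-summable power series in free variables $z_1,\dots,z_d$. The shift is replaced by the row $L=(L_1,\dots,L_d)$ of left multiplications by the variables. Jury and Martin proved in \cite{JM-Smirnov} that a free holomorphic function which multiplies a dense subspace of $F^2_d$ into $F^2_d$ is a free Smirnov function. The main theorem of their next paper, \cite[Corollary 4.26]{JM}, asserts that every closed, densely-defined $T$ \emph{affiliated to the right free shift} acts as right multiplication by such a function.\footnote{Numbered references to \cite{JM} are to the arXiv version of July 2018, which is the text we have examined.} The argument, which is the only one we know of, uses free de Branges--Rovnyak spaces, Gleason solutions and column-extreme multipliers.

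Two conditions appear in the definition of affiliation, \cite[Definition 3.1]{JM}:
\begin{align}
L(T\otimes I_d)&\subseteq TL, \tag{C}\label{C}\\
TL&\subseteq L(T\otimes I_d). \tag{D}\label{D}
\end{align}
The commutation condition \eqref{C} says that if $x\in\dom T$, then $z_kx\in\dom T$ and $T(z_kx)=z_kTx$ for each $k$. The division condition \eqref{D} says that if $x=\sum_k z_kx_k\in\dom T$, then each $x_k\in\dom T$ and $Tx=\sum_k z_kTx_k$. The definition displays \eqref{D} and then explains it in words as \eqref{C}. It is \eqref{C} that is used throughout \cite{JM}, and the theorem is quoted in that form in \cite[Section 4]{JM-sub}.

Our aim was a simpler proof of this theorem. \emph{With the intended hypothesis \eqref{C} no proof is possible, because the statement is false for $d\geq2$.} The formula
\[
T\big(f(1-z_2)+gz_1\big):=f,\qquad f,g\in F^2_d,
\]
defines a closed, densely-defined operator which obeys \eqref{C} and is not multiplication by any function (Theorem \ref{counter}). Remark \ref{gap} identifies the step of \cite{JM} that fails. In place of the theorem we prove the following statements about a densely-defined $T$.
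\begin{itemize}
\item Under \eqref{C}, $T$ is a Smirnov multiplier if and only if it never lowers the order of vanishing at $0$, if and only if $\dom{T^*}$ contains the polynomials (Theorem \ref{mainC}). For closed $T$ and $d=1$ these conditions are automatic (Proposition \ref{onevar}).
\item Under \eqref{D}, the hypothesis as literally displayed in \cite{JM}, $T$ is always a Smirnov multiplier, even if it is not closed (Theorem \ref{mainD}).
\end{itemize}
The proofs are short because the symbol is first found as a formal power series, with no regard to convergence. That it is a Smirnov function is then read off from the graph of the \emph{maximal} multiplication operator. The wandering space of the graph of $T$ itself, which is the main difficulty in \cite{JM}, never has to be computed.

Several ingredients are borrowed. The graph argument of Section \ref{smirnov} is that of \cite{JM-Smirnov}, applied here to formal series. We write out the case of the free Wold and Beurling theorems \cite{Popescu,DP} on which it rests. The subtract-and-divide step in Theorem \ref{mainD} is modelled on Hitt's treatment of nearly invariant subspaces \cite{Hitt}. The order condition is the notion of causality from systems theory; see \cite{GS}. Finally, the fact that makes our example well defined is the mirror image of the observation which separates the left and right Smirnov classes in \cite[Remark 3.11]{JM}.

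\section{Preliminaries}

Throughout, $d$ is a positive integer and $\ip{\cdot}{\cdot}$ is linear in the second variable. An operator is a linear map $T:\dom T\subseteq F^2_d\to F^2_d$, and $G(T)=\{x\oplus Tx : x\in\dom T\}$ is its graph. We treat right multipliers only; reversing all words gives the left versions.

\subsection{The full Fock space}
A \emph{series} is a formal sum $x=\sum_\alpha x_\alpha z^\alpha$, indexed by the words $\alpha$ in the letters $1,\dots,d$. The series form a ring, in which $x$ is invertible whenever its constant term $x_\emptyset$ is non-zero. The \emph{order}, $\ord x$, is the least length $|\alpha|$ with $x_\alpha\neq0$, and $\ord 0=\infty$. The order of a pair of series is the smaller of the two orders, and we put $z_k(x\oplus y):=z_kx\oplus z_ky$.

The Hilbert space $F^2_d$ consists of the series with $\|x\|^2=\sum|x_\alpha|^2<\infty$. The operators $L_kx:=z_kx$ are isometries with mutually orthogonal ranges, and these ranges add up to $\{x: x_\emptyset=0\}$. The same is true of the operators $R_kx:=xz_k$. Each $L_j$ commutes with each $R_k$.

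\begin{lemma}\label{order}
Let $E$ be a set of series, or of pairs of series. If every element of $E$ has the form $\sum_k z_ke_k$ with all $e_k\in E$, then $E\subseteq\{0\}$.
\end{lemma}
\begin{proof}
Otherwise take a non-zero element of least order. One of its $e_k$ has smaller order.
\end{proof}

\subsection{Right free multipliers}
For an arbitrary series $h$, define $M_hx:=xh$ on the maximal domain
\[
\dom{M_h}:=\{x\in F^2_d : xh\in F^2_d\}.
\]
If $M_h$ is everywhere defined and bounded, then $h=M_h1\in F^2_d$ is called a \emph{right multiplier}. It is \emph{outer} if, in addition, $M_h$ has dense range.

\begin{lemma}\label{maximal}
For every series $h$, the operator $M_h$ is closed and obeys \eqref{C} and \eqref{D}.
\end{lemma}
\begin{proof}
Each coefficient of $xh$ is a linear function of finitely many coefficients of $x$, so $M_h$ is closed. If $x=\sum z_kx_k$ with $x_k\in F^2_d$, then $xh=\sum z_k(x_kh)$, and the summands have disjoint supports. Hence $xh\in F^2_d$ if and only if every $x_kh\in F^2_d$.
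\end{proof}

\subsection{The free Hardy space}
This subsection serves only to translate between series and the functions of \cite{JM}. The non-commutative ball $\ball$ is the set of $d$-tuples $Z$ of square matrices, of any common size, with $r:=\|\sum Z_kZ_k^*\|^{1/2}<1$. Write $x^{(n)}$ for the homogeneous part of degree $n$ of $x$. The row $(Z^\alpha)_{|\alpha|=n}$ has norm at most $r^n$, so $\|x^{(n)}(Z)\|\leq r^n\|x\|$ for $x\in F^2_d$. Thus $x(Z):=\sum_n x^{(n)}(Z)$ converges absolutely and depends continuously on $x\in F^2_d$. Also $(xy)(Z)=x(Z)y(Z)$ whenever $x,y,xy\in F^2_d$.

\begin{lemma}\label{dictionary}
Let $a,b$ be right multipliers with $a$ outer. Then $a(Z)$ is invertible for all $Z\in\ball$; in particular $a_\emptyset\neq0$. For $x,y\in F^2_d$, the identity of series $y=xa^{-1}b$ holds if and only if $y(Z)=x(Z)a(Z)^{-1}b(Z)$ for all $Z\in\ball$.
\end{lemma}
\begin{proof}
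If $a(Z)v=0$, then $f(Z)v=0$ for all $f$ in the dense set $F^2_d\,a$, and hence for $f=1$. So $v=0$.

Put $s:=y-xa^{-1}b$. For fixed $Z$, the function
\[
\lambda\mapsto y(\lambda Z)-x(\lambda Z)a(\lambda Z)^{-1}b(\lambda Z)
\]
is holomorphic near the closed unit disk, with Taylor coefficients $s^{(n)}(Z)$. The pointwise identity therefore holds if and only if every $s^{(n)}$ vanishes on $\ball$. This happens only if $s=0$: when $Z$ is the compression of $L/2$ to the polynomials of degree at most $n$, we have $s^{(n)}(Z)1=2^{-n}s^{(n)}$.
\end{proof}

\section{The free Smirnov class}\label{smirnov}

\begin{defn}
The \emph{right free Smirnov class} $\Smir$ is the set of series $a^{-1}b$, where $a,b$ are right multipliers and $a$ is outer. A densely-defined operator $T$ is \emph{right-Smirnov} if $T\subseteq M_h$ for some $h\in\Smir$.
\end{defn}

By Lemma \ref{dictionary}, this agrees for closed $T$ with \cite[Definition 3.10]{JM}.

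\begin{lemma}\label{graph}
Let $T$ be closed and densely-defined, and assume \eqref{C}. There are right multipliers $a,b$ with $a_\emptyset\neq0$ such that $f\mapsto fa\oplus fb$ is an isometry of $F^2_d$ into $G(T)$. If $T$ also obeys \eqref{D}, this isometry is onto.
\end{lemma}
\begin{proof}
Let $G:=G(T)$ and $G_0:=\{x\oplus Tx\in G : x_\emptyset=0\}$. Since $\dom T$ is dense, the closed subspace $G_0$ has codimension one in $G$. Choose a unit vector $\theta=a\oplus b\in G\ominus G_0$, so that $a_\emptyset\neq0$.

By \eqref{C}, the vectors $z^\alpha\theta$ lie in $G$, and they lie in $G_0$ when $\alpha\neq\emptyset$. They are orthonormal. Indeed, if neither of $\alpha,\beta$ is a prefix of the other, then $z^\alpha\theta$ and $z^\beta\theta$ have disjoint supports. If $\beta=\alpha\gamma$ with $\gamma\neq\emptyset$, then $\ip{z^\alpha\theta}{z^\beta\theta}=\ip{\theta}{z^\gamma\theta}=0$. So
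\[
f\mapsto\sum_\alpha f_\alpha z^\alpha\theta=fa\oplus fb
\]
is an isometry into $G$, and $a,b$ are right multipliers.

Now assume \eqref{D}, and let $E$ be the orthogonal complement in $G$ of the range of this isometry. Any $\xi\in E$ is orthogonal to $\theta$, so it lies in $G_0$. By \eqref{D}, $\xi=\sum z_k\xi_k$ with $\xi_k\in G$. Since $\ip{z^\alpha\theta}{\xi_k}=\ip{z_kz^\alpha\theta}{\xi}=0$ for all $\alpha$, each $\xi_k$ is in $E$. Lemma \ref{order} gives $E=\{0\}$.
\end{proof}

\begin{prop}\label{dense}
A series $h$ belongs to $\Smir$ if and only if $M_h$ is densely-defined.
\end{prop}
\begin{proof}
If $h=a^{-1}b\in\Smir$, then $\dom{M_h}$ contains the dense set $F^2_d\,a$. Conversely, if $M_h$ is densely-defined, Lemmas \ref{maximal} and \ref{graph} give right multipliers $a,b$ with $G(M_h)=\{fa\oplus fb : f\in F^2_d\}$. Then $F^2_d\,a=\dom{M_h}$ is dense, so $a$ is outer. Taking $f=1$ gives $ah=b$.
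\end{proof}

In particular, a Smirnov multiplier on its maximal domain is closed, densely-defined, and affiliated in both senses. It remains to decide which operators arise as restrictions of these.

\section{Operators affiliated to the right free shift}

\subsection{An affiliated operator which is not a multiplier}
Here we assume $d\geq2$.

\begin{thm}\label{counter}
The formula
\[
T\big((I-R_2)f+R_1g\big):=f,\qquad f,g\in F^2_d,
\]
defines a closed, densely-defined operator obeying \eqref{C}. There is no function $H$ on $\ball$ such that $(Tx)(Z)=x(Z)H(Z)$ for all $x\in\dom T$ and $Z\in\ball$.
\end{thm}
\begin{proof}
The powers of $R_2^*$ tend strongly to $0$, so $I-R_2^*$ is injective. If $(I-R_2)f+R_1g=0$, applying $R_2^*$ gives $R_2^*f-f=0$, and so $f=0$. Thus $T$ is well defined. Its domain contains $\ran{I-R_2}$, which is dense, again because $I-R_2^*$ is injective. Its graph is
\[
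G(T)=\{x\oplus f : x-(I-R_2)f\in\ran{R_1}\}.
\]
This is closed because $\ran{R_1}$ is closed. It is invariant under $L_k\oplus L_k$ because $L_k$ commutes with $R_1$ and $R_2$, and this invariance is \eqref{C}.

Finally, $Tz_1=0$ and $T(1-z_2)=1$. At the scalar point $Z=(\frac12,0,\dots,0)$, the first equation would force $H(Z)=0$ and the second $H(Z)=1$.
\end{proof}

This non-zero operator has a non-trivial kernel, and its domain contains the cyclic vector $1-z_2$. So it also contradicts Lemmas 4.9 and 4.15 of \cite{JM}.

\begin{remark}\label{gap}
The main theorem of \cite{JM} is deduced from Proposition 4.25 there, which claims that the graph $G$ of an affiliated operator has a one-dimensional wandering space $G\ominus\sum_k z_kG$. With $T$ as above, the graph of the affiliated operator $2T-I$ is the range of
\[
\begin{bmatrix}A\\ B\end{bmatrix}:=
\begin{bmatrix}(I-R_2)/2& R_1/\sqrt2\\ (I+R_2)/2& -R_1/\sqrt2\end{bmatrix},
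\]
where $A$ and $B$ denote the two rows. Since $R_1^*R_2=0$, this matrix is an isometry. It commutes with each $L_k\oplus L_k$, so the wandering space has dimension two.

To locate the error, recall that the de Branges--Rovnyak space $\mathscr H(X)$ of a contraction $X$ has norm given by $\|y\|^2_{\mathscr H(X)}=\sup_u(\|y+Xu\|^2-\|u\|^2)$. For a unit vector $\mathbf c\in\C^2$, let $b$ be the symbol of the scalar multiplier $B\mathbf c$. The proof of \cite[Proposition 4.25]{JM} obtains the inequality
\begin{equation}\label{defect}
1-|b_\emptyset|^2-\sum_k\|L_k^*b\|^2>0
\end{equation}
with the norm of $\mathscr H(B\mathbf c)$, and then uses it with the norm of $\mathscr H(B)$. These norms differ. Take $\mathbf c=(0,1)$, so that $b=-z_1/\sqrt2$ and the left side of \eqref{defect} is $1-\frac12\|1\|^2$. Since $1\perp\ran{R_1}$, we have $\|1\|^2_{\mathscr H(B\mathbf c)}=1$. On the other hand, $(Bu)_\emptyset=(Au)_\emptyset$ and $\|u\|^2=\|Au\|^2+\|Bu\|^2$, while $A$ has dense range. Hence
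\[
\|1\|^2_{\mathscr H(B)}=\sup_u\big(2-\|1-Au\|^2\big)=2.
\]
In the norm that is needed, the left side of \eqref{defect} is $0$.
\end{remark}

\subsection{Which affiliated operators are right Smirnov}
The operator of Theorem \ref{counter} sends $z_1z_2=z_1-z_1(1-z_2)$ to $-z_1$, and so it lowers order. This is the only obstruction.

\begin{thm}\label{mainC}
Let $d\geq1$, and let $T$ be a densely-defined operator obeying \eqref{C}. The following are equivalent:
\begin{enumerate}
\item $T$ is right-Smirnov.
\item $\ord Tx\geq\ord x$ for all $x\in\dom T$.
\item $\dom{T^*}$ contains every polynomial.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). For all series $x$ and $h$ we have $\ord(xh)\geq\ord x$.

(2)$\Rightarrow$(3). Fix a word $\gamma$. On $\dom T$, the functional $x\mapsto(Tx)_\gamma$ vanishes on the common kernel of the finitely many functionals $x\mapsto x_\beta$ with $|\beta|\leq|\gamma|$. It is therefore a linear combination of them, and so is bounded. This says that $z^\gamma\in\dom{T^*}$.

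(3)$\Rightarrow$(1). For $x\in F^2_d$ define the series
\[
\widetilde Tx:=\sum_\gamma\ip{T^*z^\gamma}{x}\,z^\gamma .
\]
The map $\widetilde T$ extends $T$, and each coefficient of $\widetilde Tx$ is continuous in $x$. So the identity $\widetilde T(z_kx)=z_k\widetilde Tx$ passes from the dense set $\dom T$ to all of $F^2_d$. With $h:=\widetilde T1$, it follows that $\widetilde Tx=xh$ for polynomials $x$, and then for all $x\in F^2_d$ by continuity of coefficients. Hence $T\subseteq M_h$, and $h\in\Smir$ by Proposition \ref{dense}.
\end{proof}

\begin{thm}\label{mainD}
Let $d\geq1$. Every densely-defined operator obeying \eqref{D} is right-Smirnov.
\end{thm}
\begin{proof}
By density there is $u\in\dom T$ with $u_\emptyset=1$. Let $h$ be the series $u^{-1}(Tu)$, so that $Tu=uh$. Given $x\in\dom T$, the vector $x':=x-x_\emptyset u$ lies in $\dom T$ and has no constant term. By \eqref{D}, $x'=\sum z_kx_k$ with $x_k\in\dom T$, and
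\[
Tx-xh=Tx'-x'h=\sum_k z_k(Tx_k-x_kh).
\]
Lemma \ref{order}, applied to $E=\{Tx-xh : x\in\dom T\}$, shows that $T\subseteq M_h$. By Proposition \ref{dense}, $h\in\Smir$.
\end{proof}

In the presence of \eqref{C}, condition \eqref{D} is what Jury and Martin call \emph{locality}. One might expect it to be necessary as well as sufficient for a closed operator obeying \eqref{C} to be right-Smirnov; compare \cite[Corollary 4.14]{JM}. The next example shows that it is not, so it cannot be added to the list in Theorem \ref{mainC}.

\begin{example}
Let $d\geq2$, and for $n\geq0$ put $w_n:=z_1z_2^n$ and $c_n:=1/(2n+2)$. Let $\mathcal M$ be the closed span of all the vectors $z^\alpha(w_n-c_n)$, and define
\[
T\big(m(1-z_2)\big):=m,\qquad m\in\mathcal M .
\]
This is a closed restriction of $M_{(1-z_2)^{-1}}$ obeying \eqref{C}. Its domain contains
\[
\sum_{n<N}(w_n-c_n)(1-z_2)=z_1(1-z_2^N)-\Big(\sum_{n<N}c_n\Big)(1-z_2).
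\]
Dividing by $\sum_{n<N}c_n\to\infty$ shows that the closure of $\dom T$ contains $1-z_2$. Being $L$-invariant, this closure then contains the dense set $\ran{I-R_2}$. So $T$ is densely-defined and right-Smirnov.

Distinct products of the $w_n$ are distinct monomials, and $\sum c_n^2<1$. Hence $y:=\sum_{j\geq0}(\sum_nc_nw_n)^j$ belongs to $F^2_d$. The coefficient of $z^\alpha w_n$ in $y$ is $c_ny_\alpha$, so $y\perp\mathcal M$. Now let $p:=c_1-c_0z_2$. Then $p\notin\mathcal M$, since $\ip yp=c_1\neq0$, whereas
\[
z_1p=c_1(w_0-c_0)-c_0(w_1-c_1)\in\mathcal M .
\]
Thus $z_1p(1-z_2)\in\dom T$ but $p(1-z_2)\notin\dom T$, and \eqref{D} fails.
\end{example}

\subsection{One variable}
The remaining case of the statement in \cite{JM} is Su\'arez's theorem. We include a proof, by the familiar device of computing $T(ax)$ in two ways, since it shows where commutativity enters.

\begin{prop}\label{onevar}
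If $d=1$, every closed, densely-defined operator obeying \eqref{C} is right-Smirnov.
\end{prop}
\begin{proof}
Take the multipliers $a,b\in H^\infty(\mathbb D)$ of Lemma \ref{graph}, and let $x\in\dom T$. By that lemma, $xa\oplus xb\in G(T)$. The Fej\'er means $p_n$ of $a$ converge to $a$ boundedly and almost everywhere on the circle. By \eqref{C}, $p_nx\oplus p_nTx\in G(T)$, and passing to the limit gives $ax\oplus aTx\in G(T)$. Since $ax=xa$, we conclude that $aTx=xb$. Hence $T\subseteq M_{b/a}$, and Proposition \ref{dense} applies.
\end{proof}

\end{document}
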